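\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ang[1]{\langle #1 \rangle}
\newcommand\Op{\operatorname{Op}}
\newcommand\op{\operatorname{op}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Takeuchi--Mizohata condition in negative curvature]{Schr\"odinger Type Equations on Negatively Curved Manifolds: Sufficiency of the Takeuchi--Mizohata Condition}
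\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i\partial_t u = (\Delta + b\cdot\nabla + V)u$ on a complete Riemannian manifold, where $b$ is a complex one-form, bounded with all its derivatives. By work of Takeuchi, Mizohata and Ichinose, the Cauchy problem can be well-posed in $L^2$ only if the integrals of $\Re b$ over geodesic segments are bounded. Whether the converse holds in dimension two or more is a long-standing question.

We answer it affirmatively on every Cartan--Hadamard manifold with pinched negative curvature and bounded geometry, and on every nontrapping asymptotically hyperbolic manifold. No decay, smallness or symmetry of $b$ is assumed. On these manifolds we also find the norm of the propagator up to a constant, and prove the corresponding criterion for systems. We then show that the scalar criterion holds on all Zariski dense convex cocompact hyperbolic manifolds, whatever the size of the trapped set.
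\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a complete Riemannian manifold of dimension $n+1\geq 2$, and let $\Delta$ be its positive Laplacian. This paper is about the Cauchy problem $i\partial_t u = Pu$, $u(0)=u_0\in L^2(X;\CC^N)$, for the operator
\begin{equation}\label{P}
P = \Delta + B\cdot\nabla + V, \qquad B\cdot\nabla = g^{jk}B_j\partial_k .
\end{equation}
Here $B$ is a one-form and $V$ is a function, both with values in complex $N\times N$ matrices. We always assume that $V\in L^\infty$ and $B\in C_b^\infty$, meaning that $B$ and all its covariant derivatives are bounded. When $N=1$ we write $b$ for $B$.

If the Hermitian part of $B$ is nonzero, the energy identity loses half a derivative, and the problem may be ill-posed. Our aim is to decide exactly when it is well-posed, on manifolds whose ends are negatively curved.

\subsection{The Takeuchi--Mizohata condition}

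For a geodesic segment $\gamma:[0,s_0]\to X$, put $T_\gamma = T(s_0)$, where
\begin{equation}\label{transport}
\dot T(s) = \tfrac12 B(\dot\gamma(s))\,T(s), \qquad T(0)=\Id .
\end{equation}
Reversing $\gamma$ inverts $T_\gamma$. A wave packet of high frequency runs through $\gamma$ in a very short time, and its amplitude is multiplied by $T_\gamma$. This leads to the condition
\begin{equation}\label{TM}
\cM(B) := \sup_\gamma \|T_\gamma\| < \infty .
\end{equation}
In the scalar case
$$
\cM(b) = \exp\Big( \frac12 \sup_\gamma \Big| \int_\gamma \Re b \, \Big| \Big),
$$
and \eqref{TM} is the classical Takeuchi--Mizohata condition.

\subsection{Results on Euclidean space}

The condition originates in work of Takeuchi \cite{Takeuchi} and Mizohata \cite{Miz81, Miz85}. On the line it is necessary and sufficient, since an integrating factor removes $b$. Mizohata proved necessity in all dimensions. He proved sufficiency under the further hypothesis that the derivatives of $b$ are uniformly absolutely integrable along lines.

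Later sufficient conditions also strengthen \eqref{TM}. They use integrable majorants (Doi \cite{Doi94}), radial majorants (Barcel\'o, Ruiz and Vega \cite{BRV}), or summability over cubes (Marzuola, Metcalfe and Tataru \cite{MMT}, Pineau and Taylor \cite{PT}). See Jeong and Oh \cite[Section 1]{JO} for a recent discussion of whether the condition alone suffices. This question gave rise to the Mizohata--Takeuchi conjecture on weighted Fourier extension estimates, which was disproved by Cairo \cite{Cairo}.

\subsection{Results on manifolds}

Ichinose \cite{Ich87, Ich88} extended the necessity of the scalar condition to variable coefficients and to Riemannian manifolds. On a flat torus the condition forces $\Re b$ to be exact, so that an integrating factor works again; see Chihara \cite{Chihara}. On hyperbolic space, Lawrie, L\"uhrmann, Oh and Shahshahani \cite{LLOS} proved global-in-time smoothing estimates for first order terms that decay faster than $r^{-3}$ and have small nonsymmetric part. To our knowledge, the sufficiency of \eqref{TM} has been open even on the hyperbolic plane.

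\subsection{Manifolds with expanding ends}

Recall that $X$ has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor is in $C_b^\infty$. We say that a complete, connected, noncompact manifold $X$ of bounded geometry has \emph{expanding ends} if there is a compact domain $K$, with smooth boundary $Y$, such that $X\setminus K^\circ = [0,\infty)_r\times Y$ and
\begin{equation}\label{ends}
g = dr^2 + h_r, \qquad \partial_r h_r \geq 2\kappa\, h_r
\end{equation}
there, for a family of metrics $h_r$ on $Y$ and a constant $\kappa>0$. We set $r=0$ on $K$ and write $K_R=\{r\leq R\}$. We call $X$ \emph{nontrapping} if no geodesic ray stays in a compact set.

A simply connected manifold of bounded geometry with sectional curvature at most $-\kappa^2$ is nontrapping and has expanding ends: take $K$ to be a ball, and use the Hessian comparison theorem. This covers the rank one symmetric spaces of noncompact type and the universal covers of closed negatively curved manifolds. Asymptotically hyperbolic manifolds, whose metric near infinity is $x^{-2}(dx^2+h(x))$ with $h$ smooth up to $x=0$, also have expanding ends, with $r=\log(\epsilon/x)$. They may have conjugate points and trapped geodesics, and they include the noncompact convex cocompact hyperbolic manifolds.

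\subsection{Main results}

\subsubsection{Nontrapping manifolds}

\begin{theorem}\label{thm:nt}
Let $X$ be a nontrapping manifold with expanding ends, and let $P$ be as in \eqref{P}. The following are equivalent.
\begin{itemize}
\item[(i)] $\cM(B)<\infty$.
\item[(ii)] The operator $-iP$, with domain $H^2$, generates a strongly continuous group $U(t)$ on $L^2(X;\CC^N)$.
\item[(iii)] There are $t_0,C>0$ such that, for all $u\in C_c^\infty([0,t_0]\times X;\CC^N)$,
\begin{equation}\label{apriori}
\|u(t)\|_{L^2} \leq C\Big( \|u(0)\|_{L^2} + \int_0^t \|(i\partial_s-P)u(s)\|_{L^2}\,ds \Big), \qquad 0\leq t\leq t_0 .
\end{equation}
\end{itemize}
If $N=1$ and these hold, then
\begin{equation}\label{twosided}
\cM(b) \leq \sup_{0\leq t\leq t_0}\|U(t)\|_{L^2\to L^2} \leq C'\cM(b), \qquad 0<t_0\leq 1,
\end{equation}
where $C'$ is uniform for $(b,V)$ in bounded subsets of $C_b^\infty\times L^\infty$.
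\end{theorem}

\begin{remark}
The proof that (i) implies (ii) uses $T_\gamma$ only for segments of the rays $[0,\infty)\times\{y\}$, in either direction. So (i) can be tested on these rays alone. In particular it holds for every $B\in C_b^\infty$ with $B(\partial_r)=0$ outside a compact set.
\end{remark}

\subsubsection{Convex cocompact hyperbolic manifolds}

A group $\Gamma$ of isometries of $\HH^{n+1}$ is \emph{Zariski dense} if its Zariski closure contains $SO_0(n+1,1)$. For discrete groups with $n=1$ this means that $\Gamma$ is nonelementary.

\begin{theorem}\label{thm:cc}
Let $X=\Gamma\backslash\HH^{n+1}$ be a noncompact convex cocompact hyperbolic manifold with $\Gamma$ Zariski dense, and let $N=1$. Then statements (i), (ii) and (iii) of Theorem~\ref{thm:nt} are equivalent.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:cc} needs no hypothesis on the dimension of the limit set or on resonances. We do not treat trapping in variable curvature, or groups that are not Zariski dense. Both theorems depend on $\kappa>0$ in \eqref{ends}, and we make no claim about the Euclidean problem.
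\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:model} explains the mechanism on $\HH^2$. In Section~\ref{sec:geom} we apply the one-dimensional integrating factor along each radial ray. Exponential expansion keeps all its derivatives bounded, and this reduces \eqref{TM} to the case $B(\partial_r)=0$.

The remaining coefficient is neither small nor decaying. To absorb it we follow Doi's method \cite{Doi94, Doi96} of conjugating by the exponential of an escape function. Our escape function is not a standard symbol, and Section~\ref{sec:psdo} supplies the calculus that it needs. The energy estimate is proved in Section~\ref{sec:energy}, and Theorem~\ref{thm:nt} in Section~\ref{sec:nt}. In Section~\ref{sec:cc} we solve a cohomological equation smoothly across the trapped set and deduce Theorem~\ref{thm:cc}.

\section{The model space $\HH^2$}\label{sec:model}

This section is for illustration only. Take the metric $x^{-2}(dx^2+dy^2)$ on $\{x>0\}$, and
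$$
b = \mu\,\frac{dy}{x}, \qquad P = \Delta + \mu\, x\partial_y, \qquad \mu\in C_b^\infty(\HH^2;\RR).
$$
Put $r=-\log x$. Along a unit speed geodesic, write $\dot r=\sin\theta$ with $|\theta|\leq\pi/2$. Then
$$
\dot\theta = \cos\theta, \qquad |b(\dot\gamma)| = |\mu|\cos\theta .
$$
Hence $|\int_\gamma b|\leq\pi\sup|\mu|$, and Theorem~\ref{thm:nt} applies for every $\mu$. If $\mu$ is a nonzero constant, then $\cM(b)=e^{\pi|\mu|/2}$. In that case $|b|$ and $|db|$ are positive constants, so $b$ is not closed, and neither $b$ nor $db$ is absolutely integrable along any complete geodesic.

The usual escape function is the radial velocity $\sin\theta$. Its derivative $\cos^2\theta$ is too small to dominate $|b(\dot\gamma)|$ near the vertical directions. On the other hand, the derivative of
$$
\sin\theta - \epsilon\sin\theta\cos\theta
$$
is at least $\epsilon\cos\theta$ when $0<\epsilon\leq 1/2$. The price is that $\cos\theta$, the length of the horizontal velocity, is only Lipschitz on the unit tangent bundle. We shall quantize it by a first order operator acting on the level sets of $r$.

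\section{The geometry of expanding ends}\label{sec:geom}

From now on $X$ has expanding ends. Write $\nu=\partial_r$ and $S=\nabla\nu$, which we identify with $\nabla^2r$. By \eqref{ends}, $S\nu=0$ and $S\geq\kappa$ on $\nu^\perp$.

\subsection{Radial transport equations}

For a covariant tensor $W$, possibly matrix valued, let
$$
(\cS W)(v_1,\dots,v_k)=\sum_{j}W(v_1,\dots,Sv_j,\dots,v_k).
$$

\begin{lemma}\label{lem:damp}
If $\nabla_\nu W+\cS W$ and $W(\nu,\dots,\nu)$ are bounded on $X\setminus K^\circ$, then so is $W$.
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $S$ one sees that $\ang{\cS W,W}\geq\kappa(|W|^2-|W(\nu,\dots,\nu)|^2)$. Therefore
$$
\tfrac12\partial_r|W|^2\leq-\kappa|W|^2+C(1+|W|).
$$
Since $Y$ is compact, $W$ is bounded at $r=0$, and the claim follows.
\end{proof}

We shall use the commutation formula
\begin{equation}\label{commute}
\nabla^k(\nabla_\nu F)=\nabla_\nu\nabla^kF+\cS'\nabla^kF+E_k, \qquad k\geq1,
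\end{equation}
which follows from the Leibniz rule and the Ricci identity. Here $F$ is any tensor, and $\cS'$ is defined like $\cS$, using only the $k$ slots created by differentiation. The term $E_k$ is linear in the $\nabla^jF$ with $j<k$. Its coefficients are formed from $\nu$, the $\nabla^jS$ with $j<k$, and the curvature tensor $R$ and its derivatives.

\begin{lemma}\label{lem:r}
All the tensors $\nabla^kS$, $k\geq0$, are bounded.
\end{lemma}

\begin{proof}
The Riccati equation $\nabla_\nu S+S^2=-R(\cdot,\nu)\nu$ gives $\frac12\partial_r|S|^2\leq-\kappa|S|^2+C|S|$, which settles $k=0$. Let $k\geq1$, assume the lower derivatives are bounded, and put $W=\nabla^kS$. Apply $\nabla^k$ to the Riccati equation. The two top order terms of $\nabla^k(S^2)$ combine with $\cS'W$ from \eqref{commute} to give $\cS W$. Thus $\nabla_\nu W+\cS W$ is bounded. The rays are geodesics, so $W(\nu,\dots,\nu)=\partial_r^{k+2}r=0$. Now apply Lemma~\ref{lem:damp}.
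\end{proof}

\subsection{The radial gauge}

Fix a smooth function $\chi_0(r)$, equal to $0$ for $r\leq1/2$ and to $1$ for $r\geq1$. Define an invertible matrix function $G$ on $X$ by
$$
G=\Id \text{ on } K, \qquad \partial_rG=B_0G, \qquad B_0=\tfrac12\chi_0(r)B(\nu).
$$

\begin{proposition}\label{prop:gauge}
Suppose that $\cM(B)<\infty$. Then $G,G^{-1}\in C_b^\infty$, and
$$
G^{-1}PG=\Delta+\tilde B\cdot\nabla+\tilde V,
$$
where $\tilde B\in C_b^\infty$, $\tilde V\in L^\infty$, and $\tilde B(\nu)=0$ for $r\geq1$. If $\gamma$ runs from $z'$ to $z$, then the solution of \eqref{transport} for $\tilde B$ is
\begin{equation}\label{gaugeT}
\tilde T_\gamma=G(z)^{-1}T_\gamma\, G(z').
\end{equation}
If $N=1$, the bounds on $\tilde b$ and $\tilde V$ depend only on $X$ and the bounds on $b$ and $V$, and not on $\cM(b)$.
\end{proposition}

\begin{proof}
For $r\geq1$ we have $G(r,y)=T_\gamma G(1,y)$ with $\gamma$ a radial segment. So $G$ and $G^{-1}$ are bounded. By Lemma~\ref{lem:r}, $B_0\in C_b^\infty$. Put $W_k=G^{-1}\nabla^kG$. Since $\nabla_\nu G^{-1}=-G^{-1}B_0$, formula \eqref{commute} gives
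$$
\nabla_\nu W_k+\cS W_k=G^{-1}\big(\nabla^k(B_0G)-B_0\nabla^kG-E_k\big).
$$
The bracket is linear in the $\nabla^jG$ with $j<k$, with bounded coefficients. Also $W_k(\nu,\dots,\nu)=G^{-1}\partial_r^kG$ is bounded, by the equation for $G$. By induction and Lemma~\ref{lem:damp}, every $W_k$ is bounded. Hence $G^{\pm1}\in C_b^\infty$. When $N=1$, $G^{-1}$ commutes with the coefficients. The right hand side then involves only $W_0=1,W_1,\dots,W_{k-1}$, and the bounds on the $W_k$ do not use the size of $G$.

A direct calculation gives
$$
\tilde B=G^{-1}BG-2G^{-1}dG, \qquad \tilde V=G^{-1}(\Delta G+B\cdot\nabla G+VG).
$$
All the remaining assertions follow from these formulas.
\end{proof}

\subsection{Adapted charts}\label{subsec:charts}

Suppose that $r(z)\geq1$. By Lemma~\ref{lem:r}, $r$ and $\nu$ have uniformly bounded derivatives in normal coordinates at $z$. On a ball of fixed radius, the level set of $r$ through $z$ is therefore a graph over its tangent plane, and this gives coordinates $y$ on it. Extending $y$ to be constant along the rays, we obtain an \emph{adapted chart} $(r,y)$ on a ball of fixed radius. The metric, its inverse, and the transition maps are bounded with all derivatives, uniformly in $z$. The transition map between two adapted charts has the form
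\begin{equation}\label{transition}
(r,y)\longmapsto(r,y'(y)).
\end{equation}

We write $D(z,\delta)$ for open balls. Fix a small $\delta<1/10$ and a maximal $\delta/2$-separated set $\{z_j\}\subset X$. On $D(z_j,5\delta)$ we use an adapted chart if $r(z_j)\geq1$, and normal coordinates otherwise. These balls have bounded overlap. Choose real functions $\omega_j\in C_c^\infty(D(z_j,\delta))$ with $\sum_j\omega_j^2=1$, and $\tilde\omega_j\in C_c^\infty(D(z_j,4\delta))$ equal to $1$ on $D(z_j,3\delta)$, all with uniformly bounded derivatives. Estimates in coordinates will refer to this atlas and will be uniform in $j$.

Points of $T^*X$ are written $(z,\zeta)$, with $\zeta=\rho\,dr+\eta\cdot dy$ in the ends. We put
$$
p=|\zeta|_g^2, \qquad \ang{\zeta}=(1+p)^{1/2}, \qquad \lambda=(1+|\eta|_{h_r}^2)^{1/2},
$$
and let $H_p$ be the Hamilton vector field of $p$. In the ends, $\ang\zeta^2=\rho^2+\lambda^2$.

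\section{Pseudodifferential operators with a tangential factor}\label{sec:psdo}

An operator has \emph{order $m$} if it is bounded from $H^{s+m}$ to $H^s$ for all $s\in\RR$. For Sobolev spaces and the standard uniform calculus on manifolds of bounded geometry, see \cite[Appendix 1]{Shubin}.

\subsection{The local calculus}

Let $m(\zeta)>0$ be an order function on $\RR^{n+1}$, so that $m(\zeta)\leq C(1+|\zeta-\zeta'|)^Cm(\zeta')$. Let $S(m)$ be the space of matrix symbols $q(z,\zeta)$ that are $O(m)$ together with all their derivatives, and let $\op$ be the left quantization. Operators in $\op S(1)$ are bounded on $L^2$, and $e^{isD_z\cdot D_\zeta}$ is bounded on $S(m)$ uniformly for $0\leq s\leq1$; see \cite[Chapter 4]{Zworski}. In the formulas for the symbols of products and adjoints, write
$$
e^{iD_z\cdot D_\zeta}=1+i\int_0^1e^{isD_z\cdot D_\zeta}D_z\cdot D_\zeta\,ds .
$$
We find that if $q\in S(m)$, $\partial_\zeta q\in S(m_1)$ and $q'\in S(m_2)$, then
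\begin{equation}\label{local}
\op(q)\op(q')-\op(qq')\in\op S(m_1m_2), \qquad \op(q)^*-\op(q^*)\in\op S(m_1).
\end{equation}
The bounds depend only on the seminorms of the symbols and the constants of the order functions.

\subsection{Split symbols}

Let $S^m$ be the standard symbols on $T^*X$, for which $|\partial_z^\alpha\partial_\zeta^\beta q|\leq C_{\alpha\beta}\ang\zeta^{m-|\beta|}$. A \emph{tangential} symbol is a scalar function $l$ on $T^*X$, independent of $\rho$ and supported in $\{r\geq4\}$, such that $|\partial_z^\alpha\partial_\eta^\beta l|\leq C_{\alpha\beta}\lambda^{1-|\beta|}$. A \emph{split} symbol of order $m$ is a finite sum of elements of $S^m$ and of products $ql$, with $q\in S^{m-1}$ and $l$ tangential.

Let $\Sigma^m$ be the set of functions that satisfy, in every chart of our atlas,
$$
|\partial_z^\alpha q|\leq C_\alpha\ang\zeta^m, \qquad |\partial_z^\alpha\partial_\zeta^\beta q|\leq C_{\alpha\beta}\ang\zeta^{m-1}\quad(\beta\neq0).
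$$
It contains the split symbols of order $m$, and $\Sigma^m\Sigma^{m'}\subset\Sigma^{m+m'}$. For $q\in\Sigma^m$, let $\op_j(q)$ be $\op(\tilde\omega_jq)$ in the $j$th chart, and set
$$
\Op(q)=\sum_j\omega_j\op_j(q)\,\omega_j .
$$
By the local calculus and bounded overlap, $\Op(q)$ has order $m$.

\begin{lemma}\label{lem:product}
If $q\in\Sigma^m$ and $q'$ is split of order $m'$, then $\Op(q)\Op(q')-\Op(qq')$ has order $m+m'-1$.
\end{lemma}

\begin{proof}
First let $q'$ be standard, or tangential with $m'=1$. If $\supp\omega_j$ meets $\supp\omega_k$, then
$$
\omega_k\big(\op_k(q')-\op_j(q')\big)\omega_k
$$
has order $m'-1$, uniformly. For standard $q'$ this is the coordinate invariance of the principal symbol. For tangential $q'$ it is the same fact in the $y$ variables, with $r$ as a smooth parameter, which applies because of \eqref{transition}. The difference then has a symbol of order zero in $\eta$, independent of $\rho$, and so lies in $\op S(1)$.

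Modulo order $m+m'-1$, the product is therefore
$$
\sum_{j,k}\omega_j\op_j(q)\,\omega_j\omega_k\op_j(q')\,\omega_k .
$$
Each term is now written in a single chart. By \eqref{local} and $\sum_k\omega_k^2=1$, the sum over $k$ is $\omega_j\op_j(qq')\omega_j$, up to an error of order $m+m'-1$ with kernel supported in $D(z_j,3\delta)^2$. Summing over $j$ proves this case.

If $q'=q''l$, we apply the case just proved three times. Modulo order $m+m'-1$,
\[
\Op(q)\Op(q''l)\equiv\Op(q)\Op(q'')\Op(l)\equiv\Op(qq'')\Op(l)\equiv\Op(qq''l). \qedhere
\]
\end{proof}

Fix a smooth function $0\leq\chi(r)\leq1$, equal to $0$ for $r\leq4$ and to $1$ for $r\geq5$. Then $\chi\lambda$ is a tangential symbol.

\begin{lemma}\label{lem:comm}
Let $a_0\in S^0$ and $a_1\in S^{-1}$ be scalar, with $a_1$ supported in $\{r\geq3\}$. Put
\begin{equation}\label{A}
a=a_0+a_1\chi\lambda, \qquad A=\Op(a_0)+\Op(a_1)\Op(\chi\lambda).
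\end{equation}
Then $H_pa$ is split of order $1$, and the operators
$$
A, \qquad i[\Delta,A]-\Op(H_pa), \qquad [\Op(H_pa),A], \qquad [B\cdot\nabla,A]
$$
all have order $0$.
\end{lemma}

\begin{proof}
Put $l=\chi\lambda$. As $l$ is a function of $r$ and $|\eta|^2_{h_r}$, its Poisson bracket with $|\eta|_{h_r}^2$ in the variables $(y,\eta)$ vanishes. So $H_pl=2\rho\,\partial_rl$, and
\begin{equation}\label{Hpa}
H_pa=H_pa_0+(H_pa_1)\,l+2a_1\rho\,\partial_rl
\end{equation}
is split of order $1$.

The operator $E=\Op(l)$ is a family of first order pseudodifferential operators on $Y$, with parameter $r$ and principal symbol $l$. It is uniformly bounded in the adapted charts, together with its $r$-derivatives $E',E'',\dots$, and $E'$ has principal symbol $\partial_rl$. In the ends,
$$
\Delta=D_r^2-(\operatorname{tr}S)\partial_r+\Delta_{h_r}, \qquad D_r=-i\partial_r .
$$
The commutator $[\Delta_{h_r},E]$ is a first order family, because the Poisson bracket above vanishes. The commutator of $E$ with the middle term has order $1$, by Lemma~\ref{lem:product}. Finally, $i[D_r^2,E]=2E'D_r-iE''$. Hence $i[\Delta,E]-2\Op(\partial_rl)D_r$ has order $1$.

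By the standard calculus, $i[\Delta,\Op(a_k)]-\Op(H_pa_k)$ has order $-k$ for $k=0,1$. The Leibniz rule, \eqref{Hpa} and Lemma~\ref{lem:product} now show that $i[\Delta,A]-\Op(H_pa)$ has order $0$.

For the last two operators, note that $A-\Op(a)$ has order $-1$, and that $B\cdot\nabla-i\Op(B(\zeta))$ has order $0$, where $B(\zeta)=g^{jk}B_j\zeta_k$. Since $a$ is scalar, Lemma~\ref{lem:product} shows that $[\Op(q),\Op(a)]$ has order $0$ for every split symbol $q$ of order $1$.
\end{proof}

\subsection{A G\aa rding inequality}

Over $\{r\geq2\}$ we use the weight
$$
w=\lambda+r^{-2}\ang\zeta .
$$

\begin{lemma}\label{lem:garding}
Let $q\in\Sigma^1$ be Hermitian, and suppose that $q\geq w$ and $|\partial_z^\alpha q|\leq C_\alpha w$ over $\{r\geq2\}$, for all $\alpha$. If $\phi\in C_b^\infty(X)$ is real and supported in $\{r>2\}$, then
$$
\Re\ang{\Op(\phi^2q)u,u}\geq-C\|u\|_{L^2}^2, \qquad u\in H^1 .
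$$
\end{lemma}

\begin{proof}
Work in a chart that meets $\supp\phi$, and write the volume element as $J\,dz$. There $w$ is comparable to $w_j=1+|\eta|+r(z_j)^{-2}|\zeta|$, which is an order function uniformly in $j$. Put $e=\tilde\omega_j\phi\,(Jq)^{1/2}$.

The eigenvalues of $Jq$ are comparable to $w_j$. By homogeneity, the $k$th differential of the matrix square root at $Jq$ is $O(w_j^{1/2-k})$. Every derivative of $Jq$ is $O(w_j)$, and is $O(1)$ if it includes a $\zeta$-derivative. The chain rule gives $e\in S(w_j^{1/2})$ and $\partial_\zeta e\in S(w_j^{-1/2})$. By \eqref{local}, $\op(e)^*\op(e)-\op(e^2)$ is bounded on $L^2$. Hence
$$
\Re\ang{\omega_j\op_j(\phi^2q)\omega_ju,u}=\Re\ang{\op(e^2)\omega_ju,\omega_ju}_{L^2(dz)}\geq-C\|\omega_ju\|^2_{L^2},
$$
and we sum over $j$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

\subsection{The escape function}

In the ends, define $\theta\in(-\pi/2,\pi/2)$ and $\sigma$ by
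$$
\sin\theta=\frac{\rho}{\ang\zeta}, \qquad \cos\theta=\frac{\lambda}{\ang\zeta}, \qquad \sigma=H_p\rho=-\partial_r|\eta|_{h_r}^2 .
$$
By \eqref{ends}, $\sigma\geq2\kappa|\eta|^2$. Since $H_p\ang\zeta=0$, we have $H_p\theta=\sigma/\lambda\geq0$. This is a regularized form of the monotonicity of the radial angle along geodesics, which was used on asymptotically hyperbolic manifolds by Chen and Hassell \cite[Sections 3.4 and 6.1]{CH}.

Choose a smooth nondecreasing function $\psi(r)$, equal to $0$ for $r\leq1$ and to $1-1/r$ for $r\geq2$. Fix $0<\epsilon\leq1/8$ so small that $\epsilon|\chi'|\leq\psi'/2$, and put
$$
a_*=\psi(r)\sin\theta-\epsilon\chi(r)\sin\theta\cos\theta .
$$
This has the form \eqref{A}, with $a_0=\psi\rho/\ang\zeta$, and $a_1=-\epsilon\rho/\ang\zeta^2$ for $r\geq4$.

\begin{lemma}\label{lem:escape}
We have $H_pa_*\geq0$ everywhere. Over $\{r\geq2\}$ we have $H_pa_*\geq cw-C$ for some $c>0$, and $|\partial_z^\alpha H_pa_*|\leq C_\alpha w$.
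\end{lemma}

\begin{proof}
Since $H_pr=2\rho$,
\begin{equation}\label{Hpastar}
H_pa_*=2\big(\psi'-\epsilon\chi'\cos\theta\big)\frac{\rho^2}{\ang\zeta}+\big(\psi\cos\theta+\epsilon\chi(1-2\cos^2\theta)\big)\frac{\sigma}{\lambda}.
\end{equation}
On $\supp\chi$ we have $\psi\geq1/2$, so $2\epsilon\chi\cos^2\theta\leq\frac12\psi\cos\theta$. Therefore
$$
H_pa_*\geq\psi'\frac{\rho^2}{\ang\zeta}+\kappa\psi\frac{|\eta|^2}{\ang\zeta}+2\kappa\epsilon\chi\frac{|\eta|^2}{\lambda}\geq0 .
$$
For $r\geq2$, the first two terms add up to at least $cr^{-2}(\ang\zeta-1)$. For $r\geq5$, the third is at least $c(\lambda-1)$. For $2\leq r\leq5$ we have $\lambda\leq25r^{-2}\ang\zeta$. This proves the lower bound.

The upper bounds follow from \eqref{Hpastar}. Indeed, together with all their $z$-derivatives, $\psi'$ and $\chi'$ are $O(r^{-2})$, $\cos\theta$ is $O(1)$, $\rho^2/\ang\zeta$ is $O(\ang\zeta)$, and $\sigma/\lambda$ is $O(\lambda)$.
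\end{proof}

\subsection{Well-posedness for tangential coefficients}

Let $\cX$ be the generator of the unit speed geodesic flow $\varphi_t$ on the unit sphere bundle $SX\cong S^*X$.

\begin{proposition}\label{prop:energy}
Let $X$ have expanding ends. Suppose that $B(\nu)=0$ for $r\geq1$, and put $\beta=\frac12(B+B^*)$. Suppose also that some real $f\in C^\infty(SX)$ satisfies
\begin{equation}\label{sub}
2(\cX f)(v)\,\Id\geq\beta(v) \quad\text{for all unit vectors $v$ over } K_3 .
\end{equation}
Then $-iP$, with domain $H^2$, generates a strongly continuous group on $L^2$. Its norm for $|t|\leq1$ is uniformly bounded when $(B,V,f)$ ranges over a bounded subset of $C_b^\infty\times L^\infty\times C^\infty$.
\end{proposition}

\begin{proof}
As $V$ is a bounded perturbation, we may take $V=0$. After multiplying by a cutoff equal to $1$ near $K_3$, we may assume that $f$ has compact support. Extend it to a real symbol $a_f\in S^0$, compactly supported in $z$ and homogeneous of degree zero for $|\zeta|\geq1$. There $H_pa_f=2|\zeta|\cX f$. For constants $L,C_0>0$, set
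$$
a=a_f+La_*, \qquad q=H_pa-\beta(\zeta)+C_0 ,
$$
and let $A$ be the operator associated with $a$ by \eqref{A}.

\emph{Step 1: positivity.} Over $\{r\geq2\}$, the symbol $\beta(\zeta)$ is linear in $\eta$ and independent of $\rho$, because $B(\nu)=0$. So it is $O(w)$ with all its $z$-derivatives. The same is true of $H_pa_f$, by compact support. By Lemma~\ref{lem:escape} we can choose $L$, and then $C_0$, so large that $q$ satisfies the hypotheses of Lemma~\ref{lem:garding}.

Over $K_3$ the function $\chi$ vanishes, so $q$ is a standard symbol there. By \eqref{sub} and $H_pa_*\geq0$, it is nonnegative there, after increasing $C_0$ to take care of $|\zeta|\leq1$.

Write $1=\phi_1^2+\phi_2^2$, where $\phi_1,\phi_2$ are real, smooth, and supported in $\{r<3\}$ and $\{r>2\}$ respectively. The sharp G\aa rding inequality for systems \cite{LN} says that the real part of a first order operator with nonnegative Hermitian standard symbol is bounded below on $L^2$. Apply it to $\phi_1^2q$, and apply Lemma~\ref{lem:garding} to $\phi_2^2q$. This gives
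\begin{equation}\label{positive}
\Re\big\langle\Op\big(H_pa-\beta(\zeta)\big)u,u\big\rangle\geq-C\|u\|_{L^2}^2 .
\end{equation}

\emph{Step 2: conjugation.} Since $A$ has order $0$, the operators $e^{sA}$ are bounded and invertible on every Sobolev space. Put $P_A=e^{-A}Pe^A$. For any operator $Q$ of finite order,
\begin{equation}\label{conj}
e^{-sA}Qe^{sA}=Q+\int_0^se^{-s'A}[Q,A]e^{s'A}\,ds' .
\end{equation}
By Lemma~\ref{lem:comm}, $[P,A]+i\Op(H_pa)$ and $[\Op(H_pa),A]$ have order $0$. Use \eqref{conj} first with $Q=P$ and then with $Q=\Op(H_pa)$. It follows that $P_A-P+i\Op(H_pa)$ has order $0$, so
\begin{equation}\label{PA}
iP_A=i\Delta+\Op\big(H_pa-B(\zeta)\big)+(\text{an operator of order }0).
\end{equation}
The real part of $\Op(B(\zeta)-\beta(\zeta))$ has order $0$, as this symbol is standard and skew-Hermitian. Hence \eqref{positive} yields
$$
\Re\ang{iP_Au,u}\geq-C_1\|u\|_{L^2}^2, \qquad u\in H^2 .
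$$

\emph{Step 3: the group.} By \eqref{PA}, $P_A-\Delta$ has order $1$. Also $\|(i\Delta+\tau)^{-1}\|_{L^2\to H^1}=O(\tau^{-1/2})$ as $\tau\to+\infty$. A Neumann series shows that $iP_A+\tau:H^2\to L^2$ is onto for large $\tau$. By the Lumer--Phillips theorem, $-iP_A$ generates a semigroup of norm at most $e^{C_1t}$. So $-iP$ generates a semigroup of norm at most $e^{2\|A\|+C_1t}$.

The matrices $\overline{\beta(v)}$ and $\beta(v)$ have the same eigenvalues, so $\overline B$ satisfies our hypotheses with the same $f$. Taking complex conjugates, we see that $iP$ also generates a semigroup. Thus $-iP$ generates a group. Every constant above is controlled by finitely many seminorms of $B$ and $f$, which gives the uniformity.
\end{proof}

\section{Nontrapping manifolds}\label{sec:nt}

\subsection{Necessity}

For scalar equations the next result is due to Mizohata and Ichinose \cite{Miz81, Ich88}. We give a short proof that covers systems and keeps track of the constant. It allows trapping.

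\begin{proposition}\label{prop:nec}
If \eqref{apriori} holds with constant $C$, then $\cM(B)\leq C$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a unit speed geodesic, let $s_0>0$, and write $d=\dist(z,\gamma(s))$. Take a scalar Gaussian beam along $\gamma$, as in \cite{Ralston}:
$$
\phi_h(s,z)=h^{-(n+1)/4}\alpha(s,z)e^{i\Phi(s,z)/h}, \qquad 0\leq s\leq s_0+1 .
$$
Here $\alpha$ is supported where $d$ is small and is nonzero at $d=0$. The phase has $\Im\Phi$ comparable to $d^2$, and $\nabla_z\Phi=\dot\gamma(s)$ at $z=\gamma(s)$. The eikonal and transport equations hold in the form
$$
2\partial_s\Phi+g(\nabla\Phi,\nabla\Phi)=O(d^3), \qquad 2\partial_s\alpha+2g(\nabla\Phi,\nabla\alpha)-(\Delta\Phi)\alpha=O(d).
$$
Since $\|d^k\phi_h\|_{L^2}=O(h^{k/2})$, we have, in $L^2(X)$ and uniformly in $s$,
$$
(2ih\partial_s-h^2\Delta)\phi_h=O(h^{3/2}), \qquad hB\cdot\nabla\phi_h-iB(\dot\gamma(s))\phi_h=O(h^{1/2}).
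$$
Normalize so that $\|\phi_h(0)\|_{L^2}=1$. By the first estimate and the symmetry of $\Delta$, $\|\phi_h(s)\|_{L^2}=1+O(h^{1/2})$.

For a unit vector $e\in\CC^N$, put $u_h(t)=\phi_h(s)T(s)e$ with $s=2t/h$, cut off smoothly for $s>s_0$. By \eqref{transport}, for $s\leq s_0$,
$$
(i\partial_t-P)u_h=\frac ih\,\phi_h\big(2\dot T-B(\dot\gamma)T\big)e+O(h^{-1/2})=O(h^{-1/2}).
$$
Apply \eqref{apriori} at time $t=hs_0/2$ and let $h\to0$. We get $|T(s_0)e|\leq C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nt}}

By Duhamel's formula, (ii) implies (iii) with $C=\sup_{0\leq t\leq t_0}\|U(t)\|$. Proposition~\ref{prop:nec} shows that (iii) implies (i), and also gives the lower bound in \eqref{twosided}.

Assume (i), and let $\tilde P=G^{-1}PG$ be as in Proposition~\ref{prop:gauge}. For a unit vector $v$ over $\{r<4\}$, let $\ell(v)$ be the first time at which its geodesic reaches $r=4$. This is finite, since $X$ is nontrapping. The function $r$ is convex along geodesics in $\{r>0\}$, so $\dot r>0$ at time $\ell(v)$. Hence $\ell$ is smooth, and $\cX\ell=-1$. Let $\phi$ be a cutoff supported in $\{r<4\}$ and equal to $1$ near $K_3$. Then $f=-\|\tilde B\|_{L^\infty}\phi\,\ell$ satisfies \eqref{sub} for $\tilde B$. By Proposition~\ref{prop:energy}, $-i\tilde P$ generates a group $\tilde U(t)$. As $G$ is an isomorphism of $L^2$ and of $H^2$, statement (ii) holds with $U(t)=G\tilde U(t)G^{-1}$.

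Now let $N=1$. The uniformity in Propositions~\ref{prop:gauge} and \ref{prop:energy} gives $\|\tilde U(t)\|\leq C_2$ for $|t|\leq1$, with $C_2$ independent of $\cM(b)$. By Proposition~\ref{prop:nec}, $\cM(\tilde b)\leq C_2$. Any two points $z',z$ are joined by a geodesic $\gamma$, and \eqref{gaugeT} gives
$$
|G(z')/G(z)|=|\tilde T_\gamma|\,|T_\gamma|^{-1}\leq C_2\,\cM(b).
$$
So $\|U(t)\|\leq C_2\sup|G|\sup|G^{-1}|\leq C_2^2\,\cM(b)$ for $|t|\leq1$. This proves \eqref{twosided}. \qed

\section{Convex cocompact hyperbolic manifolds}\label{sec:cc}

Let $X=\Gamma\backslash\HH^{n+1}$ be as in Theorem~\ref{thm:cc}. The exit time is now infinite for some vectors, and we replace it by the following result.

\begin{proposition}\label{prop:livsic}
Suppose that $F\in C^\infty(SX;\RR)$ has integral zero over every closed geodesic. Then there is a real $f\in C^\infty(SX)$ with $\cX f=F$ over $K_3$.
\end{proposition}

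The proof starts from Liv\v{s}ic's theorem. Smoothness is obtained by polynomial approximation in each variable separately, an idea of Journ\'e \cite{Journe} that Nicol and T\"or\"ok \cite{NT} applied to Cantor sets in the plane. The use of polynomial inequalities on closed sets follows Jonsson and Wallin \cite{JW}, and the removal of a flat error follows Sternberg \cite{Sternberg}.

\subsection{Polynomials on the limit set}

Let $\Lambda$ be the limit set of $\Gamma$. We choose the upper half-space model so that $\Lambda$ is a compact subset of $\RR^n$.

\begin{lemma}\label{lem:remez}
For every polynomial $Q$ of degree at most $k$, every $x\in\Lambda$ and $0<\epsilon\leq1$,
$$
\sup_{D(x,\epsilon)}|Q|\leq C_k\sup_{\Lambda\cap D(x,\epsilon)}|Q| .
$$
\end{lemma}

\begin{proof}
Suppose that the ratio of the two suprema tends to infinity along a sequence $(Q_j,x_j,\epsilon_j)$. Let $s_j$ be the similarity $x\mapsto(x-x_j)/\epsilon_j$, viewed as an isometry of $\HH^{n+1}$. The points of $\HH^{n+1}$ at height $\epsilon_j$ above $x_j$ lie at bounded distance from the convex hull of $\Lambda$, on which $\Gamma$ acts cocompactly. So there are $\gamma_j\in\Gamma$ such that a subsequence of $s_j\gamma_j$ converges to an isometry $s_\infty$. Then $s_j\Lambda\to s_\infty\Lambda$ in the Hausdorff metric of $S^n$, and $0\in s_\infty\Lambda$.

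Normalize the polynomials $Q_j\circ s_j^{-1}$ and pass to a limit. We obtain a nonzero polynomial that vanishes on $s_\infty\Lambda\cap D(0,1)$. Thus a nonempty relatively open part of $\Lambda$ lies in a proper algebraic subset of $S^n$. Since $\Gamma$ acts minimally on $\Lambda$, finitely many translates of this part cover $\Lambda$. The Zariski closure of $\Lambda$ is therefore a proper subset of $S^n$. It is invariant under $\Gamma$, and hence under $SO_0(n+1,1)$. This is impossible, since that group is transitive on $S^n$.
\end{proof}

For $x=(x^-,x^+)\in\Lambda^2$, let $D(x,\epsilon)=D(x^-,\epsilon)\times D(x^+,\epsilon)$. Applying the lemma in each variable and rescaling, we obtain, for polynomials $Q$ of bounded degree on $\RR^{2n}$,
\begin{equation}\label{markov}
|\partial^\alpha Q(x)|\leq C\epsilon^{-|\alpha|}\sup_{\Lambda^2\cap D(x,\epsilon)}|Q| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:livsic}}

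Let $\Omega_+$ and $\Omega_-$ be the closed sets of unit vectors whose lifts have, respectively, forward and backward endpoint in $\Lambda$. The trapped set $\Omega=\Omega_+\cap\Omega_-$ is compact. Near a point of $\Omega$ we use the smooth coordinates $(x^-,x^+,s)$ on $S\HH^{n+1}$. Here $x^\pm$ are the endpoints of the geodesic, and $s$ is arclength measured from its highest point. In these coordinates $\cX=\partial_s$ and $\Omega_\pm=\{x^\pm\in\Lambda\}$.

\emph{Step 1: a solution on $\Omega$.} The set $\Omega$ is a locally maximal, topologically transitive hyperbolic set. On such a set, a H\"older function with zero periodic integrals is a continuous coboundary, by Liv\v{s}ic's theorem \cite[Section 19.2]{KH}. So there is a continuous $u:\Omega\to\RR$ with
$$
u(\varphi_tv)-u(v)=\int_0^tF(\varphi_{t'}v)\,dt' .
$$
Lift $u$ and $F$ to $S\HH^{n+1}$. Let $v$ lie over $\Omega$, and let $v'$ be nearby with the same forward endpoint. Choose $\tau$, smooth in $v'$, so that $\varphi_\tau v'$ lies on the strong stable leaf of $v$. If $v'$ also lies over $\Omega$, then
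$$
u(v')=u(v)-\int_0^\tau F(\varphi_tv')\,dt+\int_0^\infty\big(F(\varphi_tv)-F(\varphi_{t+\tau}v')\big)\,dt .
$$
The right side makes sense for all such $v'$, and is smooth in $v'$ with uniform bounds. Indeed, $\varphi_t$ maps strong stable leaves to one another by Euclidean similarities of ratio $e^{-t}$, and the orbits involved project into a fixed compact subset of $SX$. The same argument applies with time reversed.

Write $u(x)$ for the value of $u$ at $(x^-,x^+,0)$. We have shown that, locally in $\Lambda^2$ off the diagonal, $u(\cdot,x^+)$ and $u(x^-,\cdot)$ are restrictions of functions that are uniformly bounded in every $C^k$.

\emph{Step 2: smooth extension.} Fix $k\geq1$, and let $\epsilon$ be small. By Lemma~\ref{lem:remez}, the polynomials of degree less than $k$ embed in the space of bounded functions on $\Lambda\cap D(x^\pm,\epsilon)$. Choose a projection $\Pi_\pm$ onto them, with norm at most their dimension, and let it act in the variable $x^\pm$. By Step 1 and Taylor's theorem, $(1-\Pi_\pm)u=O(\epsilon^k)$. The polynomial $Q_{x,\epsilon}=\Pi_-\Pi_+u$ therefore satisfies
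$$
u-Q_{x,\epsilon}=(1-\Pi_-)u+\Pi_-(1-\Pi_+)u=O(\epsilon^k) \quad\text{on }\Lambda^2\cap D(x,\epsilon).
$$
If $x'\in\Lambda^2$, $D(x',\epsilon')\subset D(x,\epsilon)$ and $\epsilon'\geq\epsilon/2$, then \eqref{markov} gives
\begin{equation}\label{compat}
\big|\partial^\alpha(Q_{x,\epsilon}-Q_{x',\epsilon'})(x')\big|\leq C\epsilon^{k-|\alpha|}.
\end{equation}

Take $x'=x$ and sum over dyadic scales. For $|\alpha|<k$, we find that $\partial^\alpha Q_{x,\epsilon}(x)$ tends to a limit $u_\alpha(x)$ as $\epsilon\to0$, with error $O(\epsilon^{k-|\alpha|})$. For $|\alpha|\geq k$ it is $O(\epsilon^{k-|\alpha|}|\log\epsilon|)$. We have $u_0=u$. Applying \eqref{markov} to the difference of the polynomials for two values of $k$ shows that $u_\alpha$ does not depend on $k$.

Next take $\epsilon=2\epsilon'=2|x-x'|$ in \eqref{compat}, and expand $\partial^\alpha Q_{x,\epsilon}$ about $x$. For $|\alpha|<k$ this gives
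$$
u_\alpha(x')=\sum_{|\alpha+\alpha'|<k}\frac{u_{\alpha+\alpha'}(x)}{\alpha'!}(x'-x)^{\alpha'}+O\big(\epsilon^{k-|\alpha|}|\log\epsilon|\big).
$$
As $k$ is arbitrary, these are the compatibility conditions of Whitney's extension theorem \cite{Whitney}. So $u(x)$ has, locally, a $C^\infty$ extension to $\RR^{2n}$. Adding $\int_0^sF(x^-,x^+,s')\,ds'$ gives a local smooth extension in all the variables. A partition of unity then produces a real $f_1\in C^\infty(SX)$ with $f_1=u$ on $\Omega$.

\emph{Step 3: the error is flat.} The function $F_1=F-\cX f_1$ vanishes on $\Omega$. In fact it vanishes to infinite order there. Otherwise, for some fixed $s$, let $Q$ be the lowest nonzero homogeneous term, of degree $m$ say, in its Taylor series at some $x\in\Lambda^2$. Then $Q=O(\epsilon^{m+1})$ on $\Lambda^2\cap D(x,\epsilon)$, and \eqref{markov} with $|\alpha|=m$ forces $Q=0$, a contradiction. The $x$-derivatives thus vanish for every $s$, and so do their $s$-derivatives. Multiplying by a cutoff equal to $1$ over $K_3$, we may assume that $F_1$ has compact support.

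\emph{Step 4: removing the error.} Let $d_\pm$ be regularized distances to $\Omega_\pm$ \cite[Chapter VI]{Stein}. On compact sets they are comparable to the true distances, and off $\Omega_\pm$ they are smooth with $|\partial^\alpha d_\pm|\leq C_\alpha d_\pm^{1-|\alpha|}$. Our coordinates show that $\dist(\cdot,\Omega)\leq C(d_++d_-)$ on compact sets. Choose a smooth $\vartheta$, equal to $0$ on $[0,1/2]$ and to $1$ on $[2,\infty]$, and put
$$
F_+=\vartheta(d_+/d_-)F_1, \qquad F_-=F_1-F_+ ,
$$
extended by zero on $\Omega$. By Step 3, $F_\pm$ is smooth, and each of its derivatives is $O(d_\pm^{\,m})$ for every $m$. Define
$$
f_+(v)=\int_0^\infty F_+(\varphi_{-t}v)\,dt, \qquad f_-(v)=-\int_0^\infty F_-(\varphi_tv)\,dt .
$$

To see that $f_+$ is smooth, let $v$ range over a compact set. Lift its orbit, and let $z$ and $z'$ be the base points of $v$ and $\varphi_{-t}v$. The point $z$ lies at bounded distance from a geodesic with both endpoints in $\Lambda$. Since triangles in $\HH^{n+1}$ are uniformly thin, the ray from $z'$ to one of these endpoints passes at bounded distance from $z$. This ray makes an angle $O(e^{-t})$ with $\varphi_{-t}v$. Hence $\dist(\varphi_{-t}v,\Omega_+)=O(e^{-t})$.

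It follows that every derivative of $F_+$ at $\varphi_{-t}v$ decays faster than any exponential in $t$. Each derivative of $\varphi_{-t}$ grows at most exponentially. So the integral defining $f_+$ converges locally in $C^\infty$, and $\cX f_+=F_+$. In the same way $f_-$ is smooth and $\cX f_-=F_-$. The function $f=f_1+f_++f_-$ has the required property. \qed

\subsection{Proof of Theorem~\ref{thm:cc}}

The proofs that (ii) implies (iii) and that (iii) implies (i) did not use nontrapping. Assume (i), and apply Proposition~\ref{prop:gauge}. By \eqref{gaugeT}, $\cM(\tilde b)<\infty$. Going around a closed geodesic many times, we see that $\Re\tilde b$ has integral zero over it. Proposition~\ref{prop:livsic}, with $F(v)=\frac12\Re\tilde b(v)$, provides a function $f$ that satisfies \eqref{sub} with equality. By Proposition~\ref{prop:energy}, $-iG^{-1}PG$ generates a group, and therefore so does $-iP$. \qed

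\end{document}
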